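# Inconsistency of the nonparametric maximum likelihood estimator of population size in Poisson mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper studies the conditional nonparametric maximum likelihood estimator of the size of a population when capture counts follow a Poisson mixture and units with a zero count are not observed. This estimator is known to produce occasional huge values, because the fitted mixing distribution may put mass at or near zero. We show that the problem does not fade as the population grows. For every mixing distribution with bounded support, the estimator is infinite with probability bounded away from zero, and so it is inconsistent. When the support is an infinite set, the asymptotic lower bound is an absolute constant and the upper limit of the probability is at least 1/2. The proof derives moment inequalities which hold whenever the estimate is finite, and shows that a perturbation of the size of the sampling error violates them. Consequences for numerical algorithms and for mixing distributions with unbounded support are given.

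**Keywords.** Boundary problem; Capture-recapture data; Nonparametric maximum likelihood; Orthogonal polynomials; Species richness; Zero-truncated Poisson mixtures.

## 1 Introduction

Estimating the number of species in a community, or the size of a hidden population, from the frequencies of repeated captures is a classical problem; see Bunge and Fitzpatrick (1993) for a review. We consider the standard model for unobserved heterogeneity, where each unit is captured a Poisson number of times and the Poisson means follow an arbitrary distribution.

In regular parametric models, Sanathanan (1972) proved that the population size may be estimated consistently by maximizing the likelihood conditional on capture. Nonparametric versions were developed by Norris and Pollock (1998) for the full likelihood and by Böhning and Schön (2005) and Wang and Lindsay (2005) for the conditional one. The conditional estimator turned out to be very unstable. Wang and Lindsay (2005, 2008) traced this to fitted components at or near zero, the *boundary problem*, and proposed penalties; Kuhnert et al. (2008) proposed bagging. Mao and Lindsay (2007) showed that the odds of being missed are a discontinuous, though lower semicontinuous, functional, so that honest confidence intervals must be one-sided. Their results do not decide whether the estimator converges under a fixed mixing distribution. The same is true of the asymptotic theory for Poisson mixtures, from Lambert and Tierney (1984) to Zhang and Volgushev (2026), which concerns continuous functionals and likelihood ratios. To our knowledge, it has remained open whether the boundary problem is only a small-sample phenomenon.

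This paper answers the question for all mixing distributions with bounded support, with no restriction on the parameter space over which the likelihood is maximized. The estimator is infinite with non-vanishing probability at every such distribution. This includes homogeneous populations, finite mixtures, and continuous distributions supported far from zero.

For a fixed finite-dimensional model, a conclusion of this kind is what the boundary theory of Chernoff (1954) would suggest. That theory does not apply here, since the number of moments which can be estimated may grow with the population size and the fit may contain remote atoms. We build instead on three known ideas: the gradient characterization of Lindsay (1983), the use of moment inequalities for mixtures in Lindsay (1989), and the classical separation arguments for Chebyshev systems in Karlin and Studden (1966). The new step is to choose test polynomials that depend on the fitted atoms, in such a way that remote atoms contribute with a known sign.

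The model and the test polynomials are introduced in Section 2. Section 3 derives the inequalities satisfied by a finite estimate, and Section 4 contains the main result. Two applications are given in Section 5. The lemmas, which do not involve the estimator, are collected in the Appendix.

## 2 The class of models

### 2.1 Preliminaries

Let $N$ be the population size and suppose that the counts $Y_1,\dots,Y_N$ are independent, with
$$
\Pr(Y_i=y)=\int \frac{e^{-\lambda}\lambda^y}{y!}\,dP(\lambda),
$$
where $P$ is a fixed distribution on $(0,\infty)$; put $p_0=\Pr(Y_i=0)$. For $k\ge0$, let $f_k$ be the number of units captured exactly $k+1$ times, and let $n=\sum_kf_k$.

Given $n$, the positive counts are a sample from a mixture $\varphi_Q=\int\varphi_\lambda\,dQ$ of the distributions $\varphi_\lambda(y)=\lambda^y/[y!(e^\lambda-1)]$, $y\geq1$. As $\lambda\downarrow0$, $\varphi_\lambda$ tends to the point mass at 1, which we call $\varphi_0$. Let $\hat Q$ maximize $\sum_kf_k\log\varphi_Q(k+1)$ over all distributions on $[0,\infty)$. The conditional estimator is
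$$
\hat N=n\int(1-e^{-\lambda})^{-1}\,d\hat Q(\lambda).
$$
A maximizer exists and has finite support (Lindsay, 1983), so $\hat N=\infty$ if and only if $\hat Q$ has an atom at 0. Our arguments apply to all maximizers simultaneously.

Until Section 5 we assume that $b$, the largest point in the support of $P$, is finite, and that $N$ is large. Put $B=2b$ and $\ell=\log N$. The letters $C,c$ denote positive constants depending only on $P$, and $A$ denotes absolute constants; their values may change between occurrences. A degree is *large* if it exceeds some $C$.

Let $d\nu=N\lambda e^{-\lambda}dP$, write $\nu(h)=\int h\,d\nu$, and define
$$
\mu_k=\mathrm E f_k=\frac{\nu(\lambda^k)}{(k+1)!},\qquad \xi_k=\frac{f_k-\mu_k}{\sqrt{\mu_k}},\qquad w_k=(k+1)!\,\nu(\lambda^k).
$$
The ratios $\beta_k=\nu(\lambda^{k+1})/\nu(\lambda^k)$ do not depend on $N$, are nondecreasing and tend to $b$. We have $\mu_{k+1}/\mu_k=\beta_k/(k+2)$ and $w_{k+1}/w_k=(k+2)\beta_k$. Because $k!/(k-i)!\ge(k/e)^i$,
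$$
\sqrt{w_{k-i}/w_k}\le (C/\sqrt k)^i,\qquad 1\le i\le k. \tag{1}
$$

Let $K$ be the largest integer such that $\mu_k\ge\ell^{10}$ for all $k\le K$. The bounds $cN\beta_0^k\le\nu(\lambda^k)\le Nb^{k+1}$ give $c\ell/\log\ell\le K\le\ell$. A degree $d$ is *admissible* if $1\le d\le K-K^{3/4}$. Finally, let $\mathcal E_\Gamma$ be the event that $|\xi_k|\le\Gamma(k+1)$ for all $k$; by Chebyshev's inequality it has probability at least $1-2/\Gamma^2$.

### 2.2 A family of test polynomials

For a power series $h=\sum_k h_k\lambda^k$, put $a_k(h)=h_k\sqrt{w_k}$. Inner products and norms are those of the sequences $(a_k(h))$ in $\ell^2$. Let $\mathcal P$ be the space of real polynomials of degree at most $K$. For $h\in\mathcal P$, the statistic $L(h)=\sum_k(k+1)!\,h_kf_k$ is unbiased for $\nu(h)$, with error
$$
\xi(h)=L(h)-\nu(h)=\sum_ka_k(h)\xi_k .
$$

The letters $u,v$ denote monic polynomials in $\mathcal P$ whose zeros are real and nonnegative, and $H(u)$ is the space of multiples of $u$ in $\mathcal P$. Define $\kappa_u>0$ and the unit vector $e_u\in H(u)$ by
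$$
(h/u)(0)=\kappa_u\langle h,e_u\rangle,\qquad h\in H(u).
$$
Thus $e_u$ is orthogonal to $H(\lambda u)$, and $\kappa_u\ge1/\|u\|$.

When $\deg v=\deg u+1$, Lemma 1 provides a unit vector $h_{u,v}\in H(u)$, orthogonal to $H(v)$, such that $h_{u,v}/u$ has nonnegative coefficients and a positive constant term. In particular $e_u=h_{u,\lambda u}$. These polynomials have the sign of $u$ on $[0,\infty)$, and $E_u=e_u/u\ge\kappa_u$ there. For $x\ge0$ we write $q^v_x=e_{(\lambda-x)v}$.

A nonconstant $u$ is *regular* if its zeros $z_i$ lie in $[0,B]$; let $u^*(z)=\prod_i(1-z_i/z)$. For regular polynomials, $u\approx v$ means that $c\le|u^*/v^*|\le C$ on the circle $|z|=2B$. Adding or removing a bounded number of zeros in $[0,B]$ preserves this relation. It also holds if $\deg u=\deg v-1$ and the zeros of $u$ interlace those of $v$. Indeed, $u^*/v^*$ is then a convex combination of terms $(1-y/z)^{-1}$ with $y\in[0,B]$, each with real part at least $2/3$ and modulus at most 2.

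Let $v$ have zeros $z_1,\dots,z_d$, and let $T_m$ be the complete homogeneous symmetric polynomial of degree $m$. For $k\ge d$, division by $v$ gives
$$
\lambda^k/\sqrt{w_k}=v\,t_k+\rho_k,\qquad t_k(\lambda)=T_{k-d}(z_1,\dots,z_d,\lambda)/\sqrt{w_k},\qquad\deg\rho_k<d .
$$
If an entire function $h$ is divisible by $v$, the remainders cancel and $h/v=\sum_{k\ge d}a_k(h)t_k$.

Suppose that $x\ge0$ and that $x,z_1,\dots,z_d$ are not all zero. As a convolution of geometric sequences, $T_m(z_1,\dots,z_d,x)$ is log-concave in $m$. Hence
$$
\frac{t_{l+1}(x)}{t_l(x)}\le\Big(\frac{j+2}{l+2}\Big)^{1/2}\frac{t_{j+1}(x)}{t_j(x)},\qquad d\le j\le l, \tag{2}
$$
so that $t_k(x)$ is unimodal in $k$.

## 3 Maximum likelihood estimation

Throughout this section we fix $\Gamma$ and **suppose that $\mathcal E_\Gamma$ holds and that $\hat Q$ has no atom at 0**. Terms $o(1)$ are bounded by deterministic sequences which depend only on $P$ and $\Gamma$.

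### 3.1 The likelihood equations

Put $d\hat\nu=n\lambda(e^\lambda-1)^{-1}d\hat Q$ and $m_k=n\varphi_{\hat Q}(k+1)=\hat\nu(\lambda^k)/(k+1)!$. By Lindsay (1983), $\sum_kf_k\varphi_\lambda(k+1)/\varphi_{\hat Q}(k+1)\le n$ for all $\lambda\geq0$, with equality on the support of $\hat Q$. Equivalently,
$$
D(\lambda)=\sum_{k\ge0}\Big(\frac{f_k}{m_k}-1\Big)\frac{\lambda^k}{(k+1)!}\le0,\qquad\lambda\ge0, \tag{3}
$$
with equality at the atoms of $\hat\nu$. These atoms are therefore zeros of order at least two of the entire function $D$.

Let $\mathcal X$ be the set of atoms in $(0,B]$ and $r$ their number. For $X\subseteq\mathcal X$, put $v_X=\prod_{x\in X}(\lambda-x)^2$.

**Proposition 1.** *(i) Each fixed open set of positive $\nu$-measure contains an atom of $\hat\nu$ when $N$ is large.*

*(ii) If $v_X$ has admissible degree, then $L(h)=\hat\nu(h)+o(1)$ for all unit vectors $h\in\mathcal P$ orthogonal to $H(v_X)$.*

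*(iii) If $v=v_{\mathcal X}$ has admissible degree, then $L(q^v_x)\ge-o(1)$ for some $x>B$.*

Proof. Let $\delta(f,m)=f\log(f/m)-f+m$, and recall that
$$
(\sqrt f-\sqrt m)^2\le\delta(f,m)\le(f-m)^2/m.
$$
The sequence $(m_k)$ minimizes $\sum_k\delta(f_k,\cdot)$ over all positive multiples of mixtures $\varphi_Q$, and $(\mu_k)$ is one of these. For $k>\ell$ we have $\mu_k\le e^{-k}$, so $f_k=0$ on $\mathcal E_\Gamma$. Thus
$$
\sum_k\delta(f_k,m_k)\le\sum_k\delta(f_k,\mu_k)\le\Gamma^2(\ell+1)^3+1\le\ell^4 .
$$
It follows that $f_k/\mu_k$ and $m_k/\mu_k$ are $1+O(\ell^{-3})$, uniformly in $k\le K$. So the moments of $\hat\nu/N$ converge to those of the fixed compactly supported measure $\nu/N$. This implies weak convergence and proves (i).

We have $a_k(D)=(f_k-m_k)\sqrt{\mu_k}/m_k$. Hence $D^K$, the truncation of $D$ to degree $K$, has norm at most $3\ell^2$. For a unit vector $h\in\mathcal P$,
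$$
L(h)-\hat\nu(h)=\sum_{k\le K}a_k(h)a_k(D)\frac{m_k}{\mu_k}=\langle h,D^K\rangle+O(\ell^{-1}).
$$
Evaluating (3) at $\lambda=k+1$ gives $f_k/m_k\le e\sqrt{k+1}$. Since $\mu_k\le\ell^{10}2^{K+1-k}$ for $k>K$, we obtain $\sum_{k\geq 0}|a_k(D)|\le\ell^6$.

Let $v=v_X$, of degree $d$, and put
$$
D^\circ=v\sum_{k=d}^Ka_k(D)t_k\in H(v).
$$
Because $v$ divides $D$, we have $D^\circ-D^K=\sum_{k>K}a_k(D)\rho_k$. By Lemma 2(ii), its norm is at most $\ell^6e^{-cK^{3/4}}=o(1)$. Therefore
$$
L(h)=\hat\nu(h)+\langle h,D^\circ\rangle+o(1), \tag{4}
$$
which proves (ii).

For (iii), let $x$ be the smallest atom above $B$. If there is none, take $x>B$ so large that $t_k(x)$ increases in $k$ for $d\le k\le K$. All atoms are either zeros of $v$ or at least $x$, so $\hat\nu(q_x^v)\ge0$.

By (2), at any $y\geq0$ we have $t_k(y)\le t_K(y)$ either for all $k\le K$ or for all $k\ge K$. In the first case we bound $D^\circ/v$ term by term. In the second we write $D^\circ/v=D/v-\sum_{k>K}a_k(D)t_k$, and use $D(0)\le0$ or $D(x)=0$. In both cases,
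$$
(D^\circ/v)(0)\le\ell^6t_K(0),\qquad |(D^\circ/v)(x)|\le\ell^6t_K(x).
$$
Lemma 5(ii) with $k=K$ now gives $\langle q^v_x,D^\circ\rangle\ge-C\ell^6e^{-c\sqrt K}=-o(1)$, and (4) completes the proof. ∎

### 3.2 Location of the atoms

Suppose here that $P$ has infinite support. Let $\pi_j$ be the monic orthogonal polynomials of $\nu$, which do not depend on $N$. We use the following standard facts (Szegő, 1975, Chapters 2 and 3):

- $\pi_j$ minimizes $\nu(p^2)$ among monic polynomials $p$ of degree $j$;
- its zeros are simple, lie in $(0,b)$ and interlace those of $\pi_{j+1}$;
- each open gap between two consecutive zeros has positive $\nu$-measure.

Define
$$
S_j=\kappa_{\lambda\pi_j^2}\,\nu(\pi_j^2),\qquad s=\min\{j\ge1:S_j\le j^{-1/6}\}.
$$
The quantity $S_j$ measures the signal available at degree $2j+1$. For fixed $j$ it is at least a positive multiple of $\sqrt N$, so $s\to\infty$.

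Moreover, $2s+3$ is admissible. To see this, take the largest $j$ for which $2j+3$ is admissible and put $d=2j+1$. We have $\nu(\pi_j^2)\le CN(b/2)^d$ and $\sqrt{w_d}=\nu(\lambda^d)/\sqrt{\mu_d}\ge cN(3b/4)^d/\sqrt{\mu_d}$. Lemma 2(iii) then gives $S_j\le Ce^{C\sqrt d}(2/3)^d\sqrt{\mu_d}$. This is exponentially small in $K$, because $\mu_d\le\ell^{10}(CK)^{K+1-d}=e^{o(K)}$.

Since $\lambda\pi_{j+1}^2\approx\lambda^3\pi_j^2$ and $\nu(\pi_{j+1}^2)\le b^2\nu(\pi_j^2)$, Lemmas 2(iv) and 3(ii) give
$$
S_{j+1}\le CS_j/j\quad(C\le j<s),\qquad\text{and hence}\qquad S_j\ge cj^{11/6}\quad(C\le j\le s-3). \tag{5}
$$

For $i=0,\dots,4$ and $x\ge0$, define the deterministic polynomials
$$
v_i=\lambda^{2i}\pi_{s-4}^2,\qquad q_{i,x}=q_x^{v_i}.
$$
Let $W=\{k:|k-2s|\le3s^{3/4}\}$, and let $\mathcal F$ be the event that $\sum_{k\in W}\xi_k^2\le s^{7/8}$.

**Proposition 2.** *If $\mathcal F$ also holds and $N$ is large, at least one of the following is true:*

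*(a) $\xi(q_{4,0})\ge-o(1)$;*

*(b) $\xi(q_{i,x})\ge c\min(x,\sqrt s)\,S_{s-4+i}-o(1)$ for some $i\in\{0,\dots,4\}$ and $x>B$.*

Proof. *Step 1: two bounds.* Suppose that $C\le r\le s$ and $v=v_{\mathcal X}\approx\pi_r^2$, and take $x$ from Proposition 1(iii). On $[0,b]$ we have
$$
-q_x^v\ge(x/2)\kappa_{(\lambda-x)v}\,v=(\sigma_x/2)\kappa_v\,v,
$$
where $\sigma_x\ge c\min(x/\sqrt r,1)$ is defined in Lemma 5. Also $\nu(v)\ge\nu(\pi_r^2)$, and $\kappa_v\ge c\sqrt r\,\kappa_{\lambda\pi_r^2}$ by Lemmas 2(iv) and 3(ii). Thus
$$
\xi(q_x^v)\ge c\min(x,\sqrt r)\,S_r-o(1). \tag{6}
$$

Next, let $v$ be any regular polynomial of admissible degree $d$. If $h$ is a unit vector orthogonal to $H(v)$, or $h=q_x^v$ with $x>B$, then $|a_k(h)|\le Ce^{-c\sqrt k}$ for $k\ge2d$, by Lemmas 2(ii) and 5(ii). The Cauchy–Schwarz inequality applied to the other coefficients gives
$$
|\xi(h)|\le C\Gamma d^{3/2}. \tag{7}
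$$

*Step 2: a second set of nodes.* For large $j\le s$, put $E=E_{\lambda\pi_j^2}$ and let $\tilde\pi_j$ be the monic orthogonal polynomial of degree $j$ for $E\,d\nu$. We claim that $\tilde\pi_j\approx\pi_j$.

By Lemma 4, the largest and smallest values of $E$ on $[0,b]$ have ratio at most $C$. Write $\tilde\pi_j=\sum_{i\le j}c_i\pi_i$. Then
$$
c_i^2\nu(\pi_i^2)\le\nu(\tilde\pi_j^2)\le C\nu(\pi_j^2)\le Cb^{2(j-i)}\nu(\pi_i^2).
$$
On $|z|=4b$, interlacing gives $|\pi_i/\pi_{i+1}|\le1/(3b)$, so $|\tilde\pi_j/\pi_j|\le C$. Exchanging the two measures gives the reverse bound.

*Step 3: interlacing.* Let $j_0$ be a sufficiently large constant, depending on $P$ and $\Gamma$. We show by induction, for $j_0\le j\le s-3$, that there is a set $X_j\subseteq\mathcal X$ of $j-1$ atoms which interlace the zeros of $\pi_j$ or those of $\tilde\pi_j$. In either case $v_{X_j}\approx\pi_j^2$, with constants that depend on neither $j$ nor $j_0$. The case $j=j_0$ follows from Proposition 1(i).

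Suppose that $X_{j-1}$ exists. If $r\le j$, then $\mathcal X$ differs from $X_{j-1}$ by at most two points, so (6) applies. With (5) and (7) it gives $cr^{11/6}\le C\Gamma r^{3/2}+1$, which is false for large $j_0$. So we may choose $X$ with $X_{j-1}\subseteq X\subseteq\mathcal X$ and $|X|=j+1$.

Let $y<y'$ be consecutive zeros of $\tilde\pi_j$, and put
$$
G=\lambda(\lambda-B)^2,\qquad u=\frac{\tilde\pi_j^2\,G}{(\lambda-y)(\lambda-y')},\qquad h=h_{u,v_X}.
$$
Since $u\approx\lambda\pi_j^2\approx v_X$, Lemma 4 gives $h=uE\Phi$, where $\Phi$ is analytic and $|\Phi-1|\le C/\sqrt j$ on $|z|\le2B$.

Expand $G\Phi$ as its linear interpolant at $y,y'$ plus a remainder. The linear part contributes nothing to $\nu(h)$, by orthogonality of $\tilde\pi_j$. With square brackets for divided differences, we are left with
$$
\nu(h)=\int\tilde\pi_j^2\,(G\Phi)[y,y',\lambda]\,E\,d\nu .
$$
On $[0,b]$ we have $G[y,y',\lambda]=y+y'+\lambda-2B\le-b$. By Cauchy's estimates, the factor $\Phi$ changes this by $O(j^{-1/2})$. Therefore $\nu(h)\le-bS_j/2$.

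If $(y,y')$ contained no atom, we would have $\hat\nu(h)\ge0$. Proposition 1(ii) would then give $\xi(h)\ge bS_j/2-o(1)$, contrary to (5) and (7). Choosing one atom in each gap defines $X_j$.

*Step 4: conclusion.* By Step 3, $r\ge s-4$.

If $r>s$, enlarge $X_{s-3}$ to a set $X$ of $s+1$ atoms in $\mathcal X$, and take $h=h_{\lambda\pi_s^2,v_X}$ and $q=q_{4,0}$. Then $h\ge0$ on $[0,\infty)$, and $\nu(h)\le CS_s=o(1)$ by Lemma 4. Proposition 1(ii) gives $\xi(h)\ge-o(1)$.

If $r=s-4+i$ with $0\le i\le4$, take $h=q_x^{v_{\mathcal X}}$, which satisfies (6), and $q=q_{i,x}$.

In both cases $\|h-q\|\le C/\sqrt s$ by Lemma 3(ii). By Lemmas 2(ii), 2(iii) and 5(ii), the coefficients of $h$ and $q$ outside $W$ contribute $o(1)$ to $\xi(h-q)$. Those inside contribute at most $Cs^{-1/2}s^{7/16}$ on $\mathcal F$. Hence $\xi(q)=\xi(h)+o(1)$. ∎

## 4 Asymptotic results

We now drop the standing assumption of Section 3 and state the main result.

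**Proposition 3.** *Let $P$ be any distribution on $(0,\infty)$ with bounded support.*

*(i) $\liminf_{N\to\infty}\Pr(\hat N=\infty)>0$. In particular, $\hat N/N$ does not converge to 1 in probability.*

*(ii) If the support of $P$ is infinite, this lower limit is at least $c_0$, where $c_0>0$ is an absolute constant.*

*(iii) If the support of $P$ is infinite, $\limsup_{N\to\infty}\Pr(\hat N=\infty)\ge1/2$.*

The proof occupies the rest of the section.

### 4.1 A change of measure

Let $g\in\mathcal P$ be deterministic, with norm bounded as $N\to\infty$. Define $\Pr'$ by keeping the counts independent and identically distributed, changing the mean of $f_k$ to $\mu_k-a_k(g)\sqrt{\mu_k}$, and adding the balance $\nu(g)$ to the expected number of zero counts. This is a probability for large $N$, because $\mu_k\ge\ell^{10}$ for $k\le K$ and $|\nu(g)|\le\|g\|\sqrt N$. It need not be a Poisson mixture.

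Under $\Pr'$, the variables $\xi'_k=\xi_k+a_k(g)$ are centred, with variance at most 2. Writing $\xi'(h)=\sum_ka_k(h)\xi_k'$, we have
$$
\xi(h)=\xi'(h)-\langle h,g\rangle .
$$
The chi-square divergence for one count is $[\|g\|^2+\nu(g)^2/(Np_0)]/N$. By the Cauchy–Schwarz inequality, every event $\mathcal A$ satisfies
$$
\Pr(\mathcal A)\ge{\Pr}'(\mathcal A)^2\exp\{-\|g\|^2-\nu(g)^2/(Np_0)\}. \tag{8}
$$
It is thus enough to choose $g$ so that $\hat N=\infty$ with $\Pr'$-probability at least 1/2.

### 4.2 Finite mixtures

Let $P$ have $J$ support points and let $\pi$ be the monic polynomial with these zeros. Suppose that $\mathcal E_\Gamma$ holds and $\hat N<\infty$. By Proposition 1(i), there is an atom near each support point, so $r\ge J$. We construct a unit vector $h$ with $\xi(h)\ge-o(1)$.

If $r=J$, take $v=v_{\mathcal X}$ and $h=q_x^v$ from Proposition 1(iii). Then $\nu(h)\le0$, so $\xi(h)\ge-o(1)$. Moreover, $h(0)=-\sigma_x\kappa_vv(0)$, where $\sigma_x\geq c$, $v(0)\geq c$ and $\kappa_v\ge1/\|v\|\ge c/\sqrt N$. Thus $a_0(h)\le-c$.

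If $r>J$, take any $X\subseteq\mathcal X$ with $J+1$ elements and $h=h_{\lambda\pi^2,v_X}$. Then $h\ge0$ on $[0,\infty)$ and $\nu(h)=0$, so $\xi(h)\ge-o(1)$ by Proposition 1(ii). Here $a_0(h)=0$.

In both cases $|a_k(h)|\le Ce^{-c\sqrt k}$ for all $k$, by Lemmas 2(ii) and 5(ii). In the second case, some coefficient $h_k$ with $k\le C$ must then have modulus at least $c/\sqrt N$. The same follows for a coefficient of $h/(\lambda\pi^2)$. As the coefficients of this quotient are nonnegative, $\sqrt N\,h(B)\ge c$.

The functional $h\mapsto\sqrt N\,h(B)$ has norm at most $C$ on $\mathcal P$. So we may choose $C_1$, and then $C_2$, such that
$$
\Lambda(h)=C_1\sqrt N\,h(B)-C_2a_0(h)\ge1
$$
in both cases. None of these constants depends on $\Gamma$.

Let $g$ represent $M\Lambda$, where $M$ is a constant. With $\Pr'$-probability at least 1/2, $|\xi'_k|\le3(k+1)$ for all $k$. On this event $\mathcal E_\Gamma$ holds for a fixed $\Gamma\ge3+\|g\|$, and any $h$ constructed above satisfies $\xi(h)\le C-M$. Taking $M=C+1$ contradicts $\xi(h)\ge-o(1)$. So $\hat N=\infty$ on the event, and (8) proves (i) for finite mixtures.

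### 4.3 Mixing distributions with infinite support

Fix $i\in\{0,\dots,4\}$ and put $R=(b\deg v_i)^{1/2}$. For $x,y\in[0,R/4]$, Lemma 3(iii) gives
$$
\|q_{i,x}-q_{i,y}\|\le12|x-y|/R.
$$
For $x\ge R/4$, Lemma 5(i) gives $\sigma_x\ge1/10$, and Lemma 5(iii) controls the increments. Applying Lemma 6 to the two ranges, we obtain an absolute constant $A_0$ such that
$$
\mathrm E'\sup_{i,x}|\xi'(q_{i,x})|\le A_0 \tag{9}
$$
for large $N$, whatever the bounded perturbation $g$.

Put $g_i=2q_{i,0}-150\,e_{v_i}$, so that
$$
\langle g_i,q_{i,x}\rangle=2\langle q_{i,0},q_{i,x}\rangle+150\,\sigma_x,
$$
where $\sigma_0=0$. If $x\le R/24$, the inner product on the right is at least 1/2. Otherwise $\sigma_x\ge1/50$. Hence $\langle g_i,q_{i,x}\rangle\ge1$ for all $x$.

For $l>i$ we have $q_{l,x}\in H(\lambda^2v_i)$, which is orthogonal to $g_i$. Since $\|g_i\|\le152$, the polynomial
$$
g=(4A_0+1)\sum_{i=0}^4153^{4-i}g_i
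$$
satisfies $\langle g,q_{i,x}\rangle\ge4A_0+1$ for all $i$ and $x$. Its norm is at most an absolute constant $A_1$. It belongs to $H(v_0)$, so Lemma 2(iii) and $\sum_{k\ge s}\mu_k=o(N)$ give $\nu(g)=o(\sqrt N)$.

By (9), with $\Pr'$-probability at least 3/4 we have $\xi(q_{i,x})\le-1$ for all $i$ and $x$. Markov's inequality gives $\Pr'(\mathcal F)\to1$, and $\Pr'(\mathcal E_\Gamma)\ge7/8$ for a large fixed $\Gamma$. On the intersection of these three events both alternatives in Proposition 2 fail, so $\hat N=\infty$. By (8), part (ii) holds with $c_0=e^{-A_1^2}/4$. This also completes the proof of (i).

### 4.4 The upper limit

Because $s=s(N)\to\infty$, there are infinitely many $N$ with $s(N+1)>s(N)$; we restrict attention to these. With $s=s(N)$, the value of $S_s$ at $N+1$ exceeds $s^{-1/6}$.

For fixed $K$, $S_s$ is proportional to $\sqrt N$. In passing from $N$ to $N+1$, $K$ increases by at most one, and by Lemma 5(i) this changes $S_s$ by a factor $1+o(1)$. Thus at $N$ we have $S_s\ge s^{-1/6}/2$, and (5) gives $S_j\ge cs^{5/6}$ for $s-4\le j<s$.

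The right-hand side in Proposition 2(b) now exceeds $cs^{1/6}$ unless $i=4$ and $x\le s^{1/3}$. By (9) with $g=0$, the probability that some $\xi(q_{i,x})$ exceeds $cs^{1/6}$ tends to 0. Lemmas 3(iii) and 6 also give
$$
\mathrm E\sup_{x\le s^{1/3}}|\xi(q_{4,x})-\xi(q_{4,0})|\le Cs^{-1/6}.
$$
Consequently, for every $\varepsilon>0$ and $\Gamma$,
$$
\Pr(\hat N<\infty)\le\Pr\{\xi(q_{4,0})\ge-\varepsilon\}+2/\Gamma^2+o(1).
$$

The variable $\xi(q_{4,0})$ is a sum of $N$ independent centred terms bounded by $2\ell^{-5}$. Its variance is $1-\nu(q_{4,0})^2/N$, which lies in $[p_0,1]$. The central limit theorem, followed by $\varepsilon\downarrow0$ and $\Gamma\to\infty$, proves (iii). ∎

**Remark 1.** The inconsistency is a property of the estimator rather than of the problem. Mao and Lindsay (2007, Lemma 4.1) show that the odds $p_0/(1-p_0)$ are lower semicontinuous in the Kolmogorov distance between zero-truncated mixtures. Take the infimum of the odds over mixtures within distance $n^{-1/4}$ of the empirical distribution. This neighbourhood contains the true mixture with probability tending to one, so the infimum is consistent at every $P$.

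## 5 Applications

### 5.1 Algorithms which exclude zero

Numerical methods usually keep the atoms strictly positive, but this only hides the phenomenon. On the events constructed in Section 4, every maximizer has an atom at 0. Fix a sample in such an event, and let $Q_1,Q_2,\dots$ be distributions on $(0,\infty)$ whose likelihoods tend to the supremum.

Every weak limit point on $[0,\infty]$ is a maximizer, because mass at $\infty$ would lower the likelihood. The map $Q\mapsto\int(1-e^{-\lambda})^{-1}dQ$ is lower semicontinuous, so the corresponding estimates of $N$ tend to infinity. In particular, if the parameter space is restricted to $[\varepsilon,\infty)$, the estimate diverges as $\varepsilon\downarrow0$.

### 5.2 Mixing distributions with unbounded support

Consider the complete metric space of all distributions on $(0,\infty)$, or of all absolutely continuous ones, with the total variation distance.

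**Proposition 4.** *In either space, the distributions $P$ with $\limsup_N\Pr(\hat N=\infty)\ge1/2$ form a dense $G_\delta$ set.*

Proof. For fixed $N$, $\Pr(\hat N=\infty)$ is continuous in $P$. The set in question is
$$
\bigcap_{m\geq1}\bigcup_{N\ge m}\{P:\Pr(\hat N=\infty)>1/2-1/m\},
$$
so it is a $G_\delta$. By Proposition 3(iii), it contains the distributions with bounded infinite support, which are dense. ∎

The distributions with finite mean form a meagre set. By Baire's theorem, the estimator is therefore also inconsistent at some densities with infinite mean.

## 6 Concluding remarks

The mechanism behind Proposition 3 is one of parity. The data determine the moments of the mixing distribution only up to a certain degree. Beyond that degree, sampling error can violate a moment inequality of odd degree, and the likelihood then responds by placing an atom at the boundary. A larger population may move this event to a higher degree, but does not make it rare. A penalty or some other form of regularization, such as those of Wang and Lindsay (2005, 2008), is thus needed even in very large samples.

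The results have limits. The constant $c_0$ produced by the proof is very small and is not an approximation to the actual probability; we do not know whether that probability converges. For unbounded supports we have only the generic statement of Proposition 4, which does not decide a given case such as the gamma or lognormal distribution. Finally, nothing is claimed about the full likelihood estimator of Norris and Pollock (1998), or about fits that use only the counts below a fixed cut-off.

## Appendix

In Lemmas 2–5, $R=\sqrt{bd}$, where $d$ is the degree specified in the statement.

### Signs and coefficients

**Lemma 1.** *If $\deg v=\deg u+1$, there is a unit vector $h_{u,v}\in H(u)$, orthogonal to $H(v)$, such that $h_{u,v}/u$ has nonnegative coefficients and a positive constant term.*

Proof. Let $x_0,\dots,x_d$ and $z_1,\dots,z_d$ be the zeros of $v$ and $u$, at first assumed distinct, and put $z_0=\lambda$. The polynomial $\mathcal K(x,\cdot)=\sum_{k\le K}(x\,\cdot)^k/w_k$ represents evaluation at $x$. So $\det[\mathcal K(x_i,z_j)]$, as a polynomial in $\lambda$, is orthogonal to $H(v)$.

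Divide it by the Vandermonde determinants of $(x_0,\dots,x_d)$ and $(z_1,\dots,z_d)$. By the Cauchy–Binet formula we obtain, up to sign,
$$
u(\lambda)\sum_{0\leq k_0<\dots<k_d\le K}\frac{\mathsf s_{\mathbf k}(x_0,\dots,x_d)\,\mathsf s_{\mathbf k}(\lambda,z_1,\dots,z_d)}{w_{k_0}\cdots w_{k_d}},
$$
where $\mathsf s_{\mathbf k}$ is the Schur polynomial with exponents $\mathbf k$. Schur polynomials have nonnegative coefficients, and $\mathsf s_{(0,\dots,d)}=1$. The expression and its orthogonality extend to repeated zeros by continuity, and normalization gives the result. ∎

**Lemma 2.** *Let $v$ be regular of degree $d$.*

*(i) $\|v\|\le e^{C\sqrt d}\sqrt{w_d}$.*

*(ii) For $k\ge d$, $\|\rho_k\|\le\exp\{C\sqrt k-(k-d)\}$. A bound of the same form holds for $|a_k(h)|$ if $h\in\mathcal P$ is a unit vector orthogonal to $H(v)$, or if $h=e_v$.*

*Suppose also that $d$ is large, and let $h\in H(v)$ be a unit vector, with complex coefficients allowed.*

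*(iii) $|a_k(h)|\le\exp\{C\sqrt d-(d-k)\}$ for $k<d$, and $|(h/v)(z)|\le e^{C\sqrt d}/\sqrt{w_d}$ for $|z|\le c\sqrt d$.*

*(iv) $\|(\lambda-z)h\|\ge R/2$ for $|z|\le R/4$. Consequently $\kappa_{\lambda v}\le2\kappa_v/R$.*

Proof. The coefficient of $\lambda^{d-i}$ in $v$ has modulus at most $(dB)^i/i!$, so (i) follows from (1).

Newton's interpolation formula gives
$$
\sqrt{w_k}\,\rho_k=\sum_{j<d}T_{k-j}(z_1,\dots,z_{j+1})\prod_{i\le j}(\lambda-z_i).
$$
With $l=k-j$, the coefficient in the $j$th term is at most $\binom kl B^l\le(kB)^l/l!$. By (i) and (1),
$$
\|\rho_k\|\le e^{C\sqrt d}\sum_{l>k-d}(C\sqrt k)^l/l!.
$$
The inequality $\sum_{l\ge m}y^l/l!\le e^{ey-m}$ gives the first claim in (ii). If $h\perp H(v)$, then $a_k(h)=\langle h,\rho_k\rangle$ for $d\le k\le K$. The case $h=e_v$ follows on replacing $v$ by $\lambda v$.

For (iii), put $R_0=\sqrt{\beta_0d}$, so that $|h_{d+i}|\le R_0^{-i}/\sqrt{w_d}$. The coefficients of $F=h/v$ are $F_i=\sum_lh_{d+i+l}T_l(z_1,\dots,z_d)$. Therefore
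$$
|F_i|\le \frac{R_0^{-i}}{\sqrt{w_d}}\prod_j(1-z_j/R_0)^{-1}\le \frac{e^{C\sqrt d}R_0^{-i}}{\sqrt{w_d}},
$$
which bounds $F$ on $|z|\le R_0/2$. Multiplying $F$ by $v$ and using (1), we find
$$
|a_{d-m}(h)|\le e^{C\sqrt d}\,C^m\sum_{j\ge m}\frac{(dB/R_0)^j}{j!}\le e^{C\sqrt d-m}.
$$

For (iv), note that $\|\lambda h\|^2=\sum_k(k+2)\beta_k|a_k(h)|^2$. By (iii) the indices $k<0.9d$ carry negligible weight, and $\beta_k\to b$. Hence $\|\lambda h\|\ge3R/4$, which gives the first claim. The second follows because $e_{\lambda v}/\lambda$ belongs to $H(v)$ and has norm at most $2/R$. ∎

### Dependence on the zeros

**Lemma 3.** *Let $u,u_0$ have degree $d$, let $v$ have degree $d+1$, and put $h=h_{u,v}$.*

*(i) Suppose that multiplication by $u_0/u$ on $H(u)$, and by $v/(\lambda u_0)$ on $H(\lambda u_0)$, moves each vector by at most $\varepsilon$ times its norm. Then $h$ and $u_0h/u$ are both within $6\varepsilon$ of $e_{u_0}$.*

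*(ii) If $u\approx u_0\approx v$ and $d$ is large, (i) applies with $\varepsilon=C/\sqrt d$. If $u\approx u_0$ and $d<K$ is large, then $\kappa_u/\kappa_{u_0}=1+O(d^{-1/2})$ and $\|q_x^u-q_x^{u_0}\|\le C/\sqrt d$ for all $x\ge0$.*

*(iii) If $u$ is regular and $d<K$ is large, then $\|q_x^u-q_y^u\|\le12|x-y|/R$ for $x,y\in[0,R/4]$.*

Proof. Put $h'=u_0h/u\in H(u_0)$. A unit vector in $H(\lambda u_0)$ is within $\varepsilon$ of $H(v)$, so its inner product with $h'$ has modulus at most $2\varepsilon$. Hence $\|h'-te_{u_0}\|\le2\varepsilon$, where $t=(h/u)(0)/\kappa_{u_0}>0$. Since $\|h'-h\|\le\varepsilon$ and $\|h\|=1$, we get $|t-1|\le3\varepsilon$, and (i) follows.

In (ii), each multiplier has an expansion $1+\sum_{i\ge1}c_i\lambda^{-i}$ with $|c_i|\le C(2B)^i$. Let $g$ be a unit vector in the relevant space. The product is a polynomial, so it differs from $g$ by
$$
\sum_{i\geq 1}c_i\sum_{k\ge i}g_k\lambda^{k-i}.
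$$
By (1), the terms with $k\ge d/2$ contribute at most $\sum_iC(C/\sqrt d)^i$ to the norm. For the others, use $w_{k-i}/w_k\le1/(\beta_0^i\,i!)$ and Lemma 2(iii); they contribute at most $Ce^{-cd}$. This gives $\varepsilon=C/\sqrt d$.

Taking $v=\lambda u$, we have $t=\kappa_u/\kappa_{u_0}$. If the three polynomials are then multiplied by $\lambda-x$, the multipliers are unchanged and the spaces shrink, which gives the last claim in (ii).

For (iii), apply (i) to $(\lambda-y)u$, $(\lambda-x)u$ and $\lambda(\lambda-y)u$. The multipliers are $1+(y-x)/(\lambda-y)$ and $1+(x-y)/(\lambda-x)$. By Lemma 2(iv), we may take $\varepsilon=2|x-y|/R$. ∎

**Lemma 4.** *Let $u_0$ be regular of large degree $d$ and put $E=E_{u_0}$. Then $\kappa_{u_0}\le E\le C\kappa_{u_0}$ on $[0,b]$. If $u$ and $v$ have degrees $d$ and $d+1$ and $u\approx u_0\approx v$, then $h_{u,v}=uE\Phi$, where $\Phi$ is analytic and $|\Phi-1|\le C/\sqrt d$ on $|z|\le2B$.*

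Proof. Let $h=u_0F\in H(u_0)$ and $|z|\le R/4$. We can write
$$
E(z)h-F(z)e_{u_0}=(\lambda-z)g,
$$
where $g$ is a complex multiple of $u_0$, in the sense of polynomials. By the definition of $e_{u_0}$, the inner product of this polynomial with $e_{u_0}$ is $-z\langle g,e_{u_0}\rangle$. Lemma 2(iv) then gives
$$
|E(z)\langle h,e_{u_0}\rangle-F(z)|\le\tfrac12\big(|E(z)|\,\|h\|+|F(z)|\big),
$$
and so
$$
|F(z)|\le3\|h\|\,|E(z)|. \tag{10}
$$

Taking $h=u_0$ shows that $|E(z)|\ge1/(3\|u_0\|)$. By Lemma 2(i) and (iii), the harmonic function $\log(|E|\sqrt{w_d})$ has modulus at most $C\sqrt d$ on $|z|\le c\sqrt d$. Its gradient is therefore at most $C$ on the disc of half that radius, which proves the first claim.

For the second, apply (10) to $u_0h_{u,v}/u-e_{u_0}$, whose norm is at most $C/\sqrt d$ by Lemma 3. ∎

### The effect of a remote zero

**Lemma 5.** *Let $v$ be regular of admissible degree $d$. For $x>0$, put $q_x=q_x^v$ and $\sigma_x=-\langle q_x,e_v\rangle=x\kappa_{(\lambda-x)v}/\kappa_v$.*

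*(i) $\sigma_x\ge x/[2(x+C\sqrt d)]$, where $C\sqrt d$ may be replaced by $R$ if $d$ is large. Replacing $K$ by $K-1$ changes $\kappa_v$ by a factor $1+o(1)$.*

*(ii) There are $\alpha,\gamma>0$, depending on $x$, such that*
$$
\langle h,q_x\rangle=\gamma(h/v)(x)-\alpha(h/v)(0),\qquad h\in H(v).
$$
*If $x\ge B$, $k$ is large and $d+k^{3/4}\le k\le K$, then*
$$
\alpha t_k(0)+\gamma t_k(x)+|a_k(q_x)|\le Ce^{-c\sqrt k}.
$$

*(iii) For $0<x<y$, $\|q_x-q_y\|^2\le4(\sigma_x^{-2}-\sigma_y^{-2})$.*

Proof. The polynomial $h^\circ=e_v-a_K(e_v)vt_K$ belongs to $H(v)$ and has degree less than $K$. By Lemma 2(ii), $\|h^\circ-e_v\|\le e^{-cK^{3/4}}$, which proves the statement about $K-1$. The same lemma gives $\|\lambda e_v\|^2\le b(d+C\sqrt d)$. Using $(\lambda-x)h^\circ$ in the definition of $\kappa_{(\lambda-x)v}$, we obtain
$$
\kappa_{(\lambda-x)v}\ge\frac{\kappa_v\langle h^\circ,e_v\rangle}{x\|h^\circ\|+\|\lambda h^\circ\|},
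$$
and (i) follows.

Let $U\in H(v)$ represent the functional $h\mapsto(h/v)(x)$, and put $\vartheta=\langle e_v,U\rangle/\|U\|$, which is positive by Lemma 1. The space $H((\lambda-x)v)$ is the orthogonal complement of $U$ in $H(v)$. Projecting $-e_v$ on it gives
$$
q_x=(\vartheta U/\|U\|-e_v)/\sigma_x.
$$
So the representation in (ii) holds with $\alpha=1/(\sigma_x\kappa_v)$ and $\gamma=\vartheta/(\sigma_x\|U\|)$.

Now let $x\ge B$, so that $1/\sigma_x\le C\sqrt d$. Put $m=k-d\ge k^{3/4}$ and $\tau_j=t_j(x)/\|U\|$. By Lemma 2(ii),
$$
\tau_j\le\|vt_j\|\le2\quad(d+m/5\le j\le K),\qquad\sum_{j>d+m/4}|a_j(e_v)|\le e^{-m/5}.
$$
For $d\le j\le d+m/4$, put $i=\lfloor m/4\rfloor$. Then $k-i-j\ge m/2$, and $i$ applications of (2) give
$$
\tau_j\tau_k\le\tau_{j+i}\tau_{k-i}\Big(1-\frac{m}{2(k+1)}\Big)^{i/2}\le4e^{-cm^2/k}.
$$
Since $\vartheta=\sum_{j\ge d}a_j(e_v)\tau_j$, it follows that
$$
\gamma t_k(x)=\vartheta\tau_k/\sigma_x\le C\sqrt d\,\big(ke^{-cm^2/k}+e^{-m/5}\big)\le Ce^{-c\sqrt k}.
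$$
Lemma 2(ii) gives the same bound for $\alpha t_k(0)=\langle vt_k,e_v\rangle/\sigma_x$. Finally, $a_k(q_x)=\gamma t_k(x)-\alpha t_k(0)+\langle\rho_k,q_x\rangle$, which completes (ii).

For (iii), put $F_x=q_x/\sigma_x$, so that $(F_x/v)(0)=-\kappa_v$ for all $x$. By the representation in (ii), $\langle F_x-F_y,F_y\rangle$ is a positive multiple of $(F_x/v)(y)$. This is positive by Lemma 1, because $y>x$. Hence
$$
\|F_x-F_y\|^2\le\|F_x\|^2-\|F_y\|^2=\sigma_x^{-2}-\sigma_y^{-2}.
$$
Both vectors have norm at least one, so normalizing them at most doubles their distance. ∎

### A maximal inequality

**Lemma 6.** *Let $h_x\in\mathcal P$ be deterministic and indexed by an interval. Suppose that $\|h_x-h_y\|^2\le|\theta(x)-\theta(y)|$, where $\theta$ is continuous and monotone and its range has length at most $\eta^2$. With the notation of Section 4.1, for large $N$,*
$$
\mathrm E'|\xi'(h)|^4\le A\|h\|^4\quad(h\in\mathcal P),\qquad \mathrm E'\sup_{x,y}|\xi'(h_x)-\xi'(h_y)|\le A\eta .
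$$

Proof. The variable $\xi'(h)$ is the centred sum of the $\chi(Y_i)$, where $\chi(0)=0$ and $\chi(k+1)=a_k(h)/\sqrt{\mu_k}$. We have $N\mathrm E'\chi^2\le2\|h\|^2$ and $N\mathrm E'\chi^4\le2\ell^{-10}\|h\|^4$, which gives the first bound.

For the second, it suffices to consider compact intervals. Index the process by $\theta$ and divide the range into $2^j$ equal parts. The largest of the corresponding increments has expectation at most $(A\,2^j\eta^44^{-j})^{1/4}$. Summing over $j$ and using continuity of the paths gives the result. ∎
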